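# Symmetry breaking through one transition or two in the bridge model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bridge model is a two-species exclusion process with open ends that breaks its left–right symmetry spontaneously. Simulations disagree on whether a weakly asymmetric phase separates its jammed and symmetric phases. We treat this question analytically, without a mean-field closure, for small entry rate $\alpha$ and general passing rate $q$. We find that the intermediate phase exists between two tricritical lines, $q\simeq1-\alpha$ and $q\simeq2$. There it has width $\alpha^4(q-1+\alpha)(2-q)/8q^2$ and ends in a continuous transition. Outside these lines there is a single discontinuous transition, between phases that cannot coexist. The commonly studied value $q=1$ lies just inside the first line. We also obtain the nonequilibrium free energy and the flip times.

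## 1 Introduction

One-dimensional systems that carry a current can have phase transitions induced by their boundaries. In the bridge model of Evans, Foster, Godrèche and Mukamel [1], such a transition breaks a symmetry. Two species enter a lattice at opposite ends with rate $\alpha$, pass each other with rate $q$ and leave with rate $\beta$. For small $\beta$ one species jams the lattice. This is the *hd/ld* phase, whose flip time was calculated for $\beta\to0$ in [2]. For large $\beta$ the steady state is symmetric.

Three accounts have been given of what lies in between, all at $q=1$.

- Mean-field theory [1] predicts an intermediate *ld/ld* phase, with two unequal low densities, which joins the symmetric phase continuously.
- Arndt, Heinzel and Rittenberg [3] found a single discontinuous transition in simulations.
- Clincy, Evans and Mukamel [4] found numerical evidence for the *ld/ld* phase at $\alpha=1$. They proposed that it ends in a discontinuous transition without phase coexistence, and left open how its flip time depends on the size $N$.

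Erickson *et al* [5] later simulated larger systems at $\alpha=1$ and $q\le1$. The apparent *ld/ld* interval shrank as $N$ grew or $q$ fell, and they concluded that it is a finite-size effect. The rigorous results of [6] concern a different dynamics, with deterministic bulk motion.

Here we determine the sequence of transitions analytically, taking $N\to\infty$ first and then expanding in $\alpha$. It is governed by the sign of

$$w\simeq\frac{\alpha^4\,(q-1+\alpha)(2-q)}{8q^2}. \tag{1}$$

This is the leading behaviour for every fixed $q>0$ other than $2$, and for $q=1-\theta\alpha$ with fixed $\theta\ne1$. If $w>0$, the *ld/ld* phase occupies an interval of $\beta$ of width $w$ and ends continuously. If $w<0$, it is absent. The system then jumps from *hd/ld* to the symmetric phase by a transition without coexistence, of the kind envisaged in [4].

The calculation is an asymptotic derivation from the master equation. It rests on the physical assumptions A1–A3 stated below and is not a mathematical proof. It does not reach $\alpha=1$.

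Section 2 reduces the problem to one coefficient in the response of a boundary. Section 3 calculates that coefficient. Section 4 gives the transitions and the free energy, and Section 5 compares the results with earlier work.

## 2 Model definition and boundary response

Each of $N$ sites holds a positive particle ($+$), a negative particle ($-$) or a hole ($0$).

| Place | Moves and rates |
|---|---|
| site $1$ | $0\to+$ at rate $\alpha$; $-\to0$ at rate $\beta$ |
| site $N$ | $0\to-$ at rate $\alpha$; $+\to0$ at rate $\beta$ |
| each bond | ${+}0\to0{+}$ and $0{-}\to{-}0$ at rate $1$; ${+}{-}\to{-}{+}$ at rate $q$ |

We write $c=1/q-1$ for the mean delay caused by passing a particle instead of a hole.

### 2.1 Matching the two ends

Let $[\omega]$ be the steady-state probability that the first sites of the lattice show the word $\omega$. Put $y=[-]$ and $\rho=[+]$. The currents satisfy exactly

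$$j^+=\alpha[0]=[{+}0]+q[{+}{-}],\qquad j^-=\beta y=[0{-}]+q[{+}{-}], \tag{2}$$

so that

$$j^+=\alpha(1-y-\rho). \tag{3}$$

We use the usual hydrodynamic description of open driven systems, in which each end reflects the waves that reach it [7,8].

**A1.** For $N\to\infty$ each end is in a steady state of the semi-infinite lattice, and the ends communicate through the Euler equations of the bulk. These states are labelled by the incoming current, or equivalently by $y$, up to the value $y_{\max}$ at which the exit queue becomes infinite.

Thus $\rho=\rho(y)$. For $\beta=O(\alpha)$ we have $y_{\max}=1-O(\alpha)$, since an infinite queue refills site 1 in a time of order one.

Let $y'=j^+/\beta$ be the probability of a $+$ at site $N$. Equation (3) and its mirror image read $E_L=E_R=0$, where

$$E_L=\frac\beta\alpha y'+y+\rho(y)-1,\qquad E_R=\frac\beta\alpha y+y'+\rho(y')-1. \tag{4}$$

Take $u=y'-y$ as the order parameter, and fix $s=y+y'$ by $E_L+E_R=0$. The low-density steady states are then the zeros of

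$$v(u)=\alpha(E_R-E_L)=(\alpha-\beta)u+\alpha\,[\rho(y')-\rho(y)]. \tag{5}$$

The function $v$ is the drift of the charge $Q$, the number of positive particles minus the number of negative ones. Every entry or exit at the left raises $Q$ by one, and these occur at mean rate $\Gamma_L=\alpha(1-\rho)-(\alpha-\beta)y$. The right end lowers $Q$ at the corresponding rate $\Gamma_R$, and $v=\Gamma_L-\Gamma_R$.

To test stability, let $\sigma_L=dj^+/dj^-$ along $E_L=0$ and $\sigma_R=dj^-/dj^+$ along $E_R=0$. Both are close to $-1$ near the transitions. Differentiating (4) gives

$$v'=\frac{2\beta(\sigma_L\sigma_R-1)}{2-\sigma_L-\sigma_R}.$$

Right- and left-moving waves of amplitudes $A$ and $B$ carry $\delta j^+=A-\kappa_1B$ and $\delta j^-=B-\kappa_2A$, with $\kappa_i=O(\alpha)$. Reflection at both ends multiplies a wave by a factor $M$, where

$$M-1=\frac{(\sigma_L\sigma_R-1)(1-\kappa_1\kappa_2)}{(1+\kappa_2\sigma_L)(1+\kappa_1\sigma_R)}. \tag{6}$$

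Hence a zero of $v$ is stable if $v'<0$ and unstable if $v'>0$.

### 2.2 The cubic coefficient

The transitions occur at $\beta=\alpha+O(\alpha^2)$, where $s=1+O(\alpha)$. Suppose that $\rho(y)=R(y)+ry^3$, with $R$ a quadratic whose $y^2$ coefficient is $R_2$. Then (5) becomes

$$v=u\left[\alpha-\beta+\alpha R'(s/2)+\tfrac14\alpha r(3s^2+u^2)\right].$$

The sum $s$ varies with $u$ only by $O(|R_2|+|r|)u^2$. This is negligible provided $R_2^2\ll|r|$, which we verify below. To leading order,

$$v(u)=u\,(\beta_s-\beta-wu^2),\qquad w=-\tfrac14\alpha r, \tag{7}$$

where $\beta_s$ is the stability limit of the symmetric state. Terms of degree at most two in $\rho$ only shift $\beta_s$.

Mean-field theory at $q=1$ sets $j^+=\rho(1-\rho)$ in (3). This gives $r=-2\alpha^3$ and $w=\alpha^4/2$. We now calculate $r$ with correlations retained.

## 3 Expansion at small entry rate

We let $\alpha\to0$ at fixed $y$ and $\beta/\alpha$.

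**A2.** Probabilities of words have expansions in $\alpha$, with remainders uniform and smooth in $y$. Their orders are those of a dilute gas fed by a stationary incoming stream.

Explicitly, a word with $n\ge1$ positive particles has probability $O(\alpha^n)$, since each must have entered within a time of order one. If the word also contains a $-$, its probability is $O(\alpha^{n+1})$. This is because it also requires an arrival or exit of a negative particle within such a time.

### 3.1 Exact equations

Equation (2) and the stationarity of $[{+}{+}]$, $[0{+}]$ and $[{-}{+}]$ give

$$\rho=j^++[{+}{+}]+(1-q)[{+}{-}], \tag{8}$$

$$[{+}{+}]=\alpha[0{+}]+[{+}{+}{+}]+(1-q)[{+}{+}{-}], \tag{9}$$

$$(1+\alpha)[0{+}]=j^+-q[{+}{-}]+\beta[{-}{+}]+[0{+}{+}]+(1-q)[0{+}{-}], \tag{10}$$

$$(1+\beta)[{-}{+}]=q[{+}{-}]+[{-}{+}{+}]+(1-q)[{-}{+}{-}]. \tag{11}$$

Write $0^\ell$ for $\ell$ consecutive holes, and set

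$$a_\ell=[0^\ell{-}],\qquad b_\ell=[{-}0^\ell{-}],\qquad x_\ell=[{+}0^\ell{-}].$$

Stationarity gives $qx_0=\alpha a_1+x_1+q[{+}{+}{-}]$ and, for $\ell\ge1$,

$$2x_\ell=\alpha a_{\ell+1}+x_{\ell+1}+q[{+}0^\ell{+}{-}], \tag{12}$$

$$(1+\alpha)a_\ell=\beta b_{\ell-1}+a_{\ell+1}+q[0^\ell{+}{-}]. \tag{13}$$

Let $\nu=q[{+}{-}]$ be the rate at which particles pass each other on the first bond. Iterating (12) yields

$$\nu=\sum_{\ell\ge0}2^{-\ell}\left(\alpha a_{\ell+1}+q[{+}0^\ell{+}{-}]\right). \tag{14}$$

To find $\nu$ through order $\alpha^3$, we need the $b_\ell$ through order $\alpha$.

### 3.2 The exit queue

At leading order the negative particles arrive as a Poisson stream and are served at rate $\beta$. The queue has length $n$ with probability $(1-y)y^n$, so $b_0\simeq y^2$.

Stationarity of $b_0$ reads $\beta b_0=b_1+q[{-}{+}{-}]$, which gives $b_1\simeq\beta y^2$. For $\ell\ge2$, $b_\ell$ is the probability $y(1-y)$ of exactly one waiting particle, times the density $\beta y$ of the incoming stream.

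Two effects could correct $b_0$ at first order, and at that order they add. The first is the exclusion and finite hopping time of the negative particles. It is present without positive particles, and in that case the exact one-species solution [9] gives $b_0=y^2$. So it contributes nothing.

The second is the delay caused by positive particles. A negative particle passes each hole and each $+$ on its left exactly once, at rate $1$ or $q$ respectively. These act as exponential servers in series, whose order is immaterial [10]. By Burke's theorem [11], an equilibrated server transmits a Poisson stream unchanged. Only recent entries therefore disturb the stream. Call its undisturbed rate $\lambda$.

An entry at time $0$ changes one server's rate from $1$ to $q$. In the dilute limit the travel times are independent, so the arrivals remain Poisson. Placing the altered step last, their rate at time $t$ is

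$$\lambda qe^{-qt}+\lambda\int_0^tqe^{-qt'}dt'=\lambda\left[1-(1-q)e^{-qt}\right]. \tag{15}$$

The first term comes from a particle already at site 2, and the second from later ones. Integrating over $t$ shows that each entry withholds $\lambda c$ arrivals, within a time of order one.

The Euler equations give the same number. At low densities $p$ and $m$ of the two species, a negative particle meets positive ones at rate $2p$. Hence $j^-\simeq m(1-2cp)$, omitting exclusion among the negative particles. A wave moving right at unit speed has $\delta j^-=-\delta m$, and so $\delta j^-=-cj^-\delta j^+$.

Entries occur at rate $\alpha$ when the queue is empty and at rate $O(\alpha^2)$ otherwise. The arrival rate is thus $\lambda(1-c\alpha)$ for an empty queue and $\lambda$ for an occupied one. The current is $\beta y=\lambda[1-c\alpha(1-y)]$. Balance between queue lengths $n$ and $n+1$, summed over $n\ge1$, gives $\beta b_0=\lambda y$. Up to $O(\alpha^2)$,

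$$b_0=y^2[1+c\alpha(1-y)],\qquad b_1=\beta y^2,\qquad b_\ell=\beta y^2(1-y)\quad(\ell\ge2). \tag{16}$$

### 3.3 Collecting the cubic terms

Equations (2), (13) and (14) give, at leading order,

$$a_1\simeq\beta y,\qquad a_\ell\simeq\beta y(1-y)\quad(\ell\ge2),\qquad \nu\simeq\alpha\beta y(2-y). \tag{17}$$

Two facts dispose of the remaining words. Let $\omega$ consist of holes and $n\ge1$ positive particles.

*(i) At its leading order $\alpha^{n+1}$, $[\omega{-}]$ is a polynomial in $y$ of degree at most two.*

In the stationarity equation for this word, three kinds of term are $O(\alpha^{n+2})$: gain by an exit, loss by an entry, and words with an additional $+$. The other terms are words of the same type, with coefficients independent of $y$. Each has a $+$ one site further left, or the $-$ one site further right, or one $+$ fewer and a factor $\alpha$.

Once a hole precedes the $-$, the total loss rate is at least two, so the iteration converges as in (14). It expresses $[\omega{-}]$ linearly through the $\alpha^na_\ell$, and (17) proves the claim.

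*(ii) If $\omega$ ends in $+$, then $[\omega]$ has degree at most two through order $\alpha^{n+1}$.*

In its stationarity equation, eliminate each final hole by $[\omega'0]=[\omega']-[\omega'{+}]-[\omega'{-}]$. Gain by an exit is again $O(\alpha^{n+2})$. Iteration then leaves only words covered by (i) and multiples of $\alpha^{n-1}j^+$. By (3) and (8), $j^+$ is linear in $y$ through order $\alpha^2$.

Write $\doteq$ for equality up to polynomials of degree two and higher orders in $\alpha$. Through order $\alpha^2$, (13), (i) and $a_1=\beta y-\nu$ give

$$a_{\ell+1}\doteq-\beta(b_0+\dots+b_{\ell-1}).$$

Insert this in (14), and use (i), (16) and $\sum_{i\ge2}2^{-i}=\frac12$. The result is

$$\nu\doteq-\alpha\beta\sum_{i\ge0}2^{-i}b_i\doteq\alpha\beta\left(c\alpha+\tfrac12\beta\right)y^3. \tag{18}$$

Next, (8)–(10) combine exactly into

$$\rho=\frac{1+2\alpha}{1+\alpha}\,j^++\left(c-\frac{\alpha}{1+\alpha}\right)\nu+\Delta, \tag{19}$$

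$$\Delta=[{+}{+}{+}]+(1-q)[{+}{+}{-}]+\frac{\alpha}{1+\alpha}\Big(\beta[{-}{+}]+[0{+}{+}]+(1-q)[0{+}{-}]\Big).$$

By (11), $[{-}{+}]=\nu+O(\alpha^2(|c|+\alpha))$. Together with (i) and (ii), this shows that $\Delta$ has degree at most two, up to $O(\alpha^4(|c|+\alpha))$. Eliminating $j^+$ with (3) gives

$$\rho=\alpha(1-y)+c\alpha\beta\,y(2-y)+O(\alpha^3),$$

and, for $\beta=\alpha+O(\alpha^2)$, the cubic coefficient

$$r=\alpha^3(c-\alpha)\left(c+\tfrac12\right)+O\!\left(\alpha^4(|c|+\alpha)\right). \tag{20}$$

Terms of higher degree in $y$ lie within the same error. Also $R_2=O(\alpha^2(|c|+\alpha))$, so $R_2^2\ll|r|$ in the regimes stated after (1). Equations (7) and (20) now give (1), and $v'(0)=0$ gives

$$\beta_s=\alpha-\alpha^2+c\alpha^3+O(\alpha^4). \tag{21}$$

### 3.4 An exact check

The zero at $q\simeq1-\alpha$ can be checked independently. Suppose $\alpha<1$ and $\eta=q-1+\alpha>0$. Attach to each configuration a walk starting at zero, with independent exponential steps, as in stationary last-passage percolation [12]. The step is upward with parameter $1-\alpha$ at a $+$, downward with parameter $\alpha$ at a hole, and downward with parameter $\eta$ at a $-$. Let $W$ be the maximum of the walk, and $W'$ the maximum of the walk built from sites $2,3,\dots$

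Exchanging a pair ${+}0$ or ${+}{-}$ removes a peak. The height of that peak above its higher neighbour is independent of the rest of the walk. It is exponential with parameter $1$ or $q$, which equals the exchange rate. The bond therefore lowers $\langle W\rangle$ at a rate equal to the probability that its peak is the maximum. Exchanging $0{-}$ leaves $W$ unchanged. So the bulk lowers $\langle W\rangle$ at total rate $\mathrm{Prob}(W>0)$.

Given $W'$, we have:

| Site 1 | Mean of $W$ | $\mathrm{Prob}(W=0)$ |
|---|---|---|
| $+$ | $W'+1/(1-\alpha)$ | $0$ |
| $0$ | $W'-(1-e^{-\alpha W'})/\alpha$ | $e^{-\alpha W'}$ |
| $-$ | $W'-(1-e^{-\eta W'})/\eta$ | $e^{-\eta W'}$ |

Now add the two boundary moves. Any steady state with finite $\langle W\rangle$ obeys

$$\frac{j^+}{\alpha(1-\alpha)}=1-y+\left\langle\mathbf 1_-\left[\Big(1-\frac\beta\eta\Big)(1-e^{-\eta W'})+\frac\beta\alpha(1-e^{-\alpha W'})\right]\right\rangle, \tag{22}$$

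where $\mathbf 1_-$ indicates a $-$ at site 1.

For $\eta,\beta=O(\alpha)$ the bracket is $\eta W'+O(\alpha^2)$, and $\langle\mathbf 1_-W'\rangle\simeq[{-}{+}]\simeq\nu$. The leading nonlinear part of $j^+$ is therefore $\alpha\eta\nu$. This agrees with (3) and (19), since $c-\alpha\simeq-\eta$.

## 4 Landau picture

### 4.1 The sequence of transitions

The low-density states have $p\simeq\alpha(1+u)/2$ and $m\simeq\alpha(1-u)/2$. They end at $|u|=1-O(\alpha)$, where one exit saturates. If the drift at that point is outward, the queue grows until it fills the lattice. By (7), the *hd/ld* state is thus stable for

$$\beta<\beta_h,\qquad\text{where}\quad\beta_s-\beta_h\simeq w.$$

**Two transitions ($w>0$).** For $\beta_h<\beta<\beta_s$ the only stable steady states are

$$u=\pm\sqrt{(\beta_s-\beta)/w}. \tag{23}$$

This is the *ld/ld* phase. At $\beta_h$ the majority density jumps but the currents are continuous, so the phases can coexist across a shock. At $\beta_s$ the asymmetry vanishes continuously, with exponent $1/2$.

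**One transition ($w<0$).** Now $\beta_s<\beta_h$, and the solutions (23) have $v'>0$. There is no stable *ld/ld* state. Between $\beta_s$ and $\beta_h$ the symmetric and *hd/ld* states are both locally stable, and the transition between them is discontinuous. The first has $j^+=j^-\simeq\alpha/2$. The second has $j^+\simeq\alpha$ and $j^-=O(\alpha^2)$. Since their currents differ, they cannot share the lattice in a steady state.

### 4.2 Free energy and flip times

The charge changes in unit steps, so its stationary distribution obeys exactly

$$P(Q)\,\Gamma_L(Q)=P(Q+1)\,\Gamma_R(Q+1), \tag{24}$$

with the rates averaged at fixed $Q$. Near the transitions $u$ is a slow variable: it changes by only $O(w/\alpha)$ per round trip of a wave. This motivates our last assumption, which is used only in this subsection.

**A3.** At fixed $Q/N$ the system is close to the homogeneous state with that charge. Beyond saturation it is close to the state with a single shock.

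Both rates in (24) are $\alpha(1+O(\alpha))$, so $d\ln P/dQ\simeq v/\alpha$. With $Q\simeq\alpha Nu$, the free energy $f=-N^{-1}\ln P$ of [3] is, up to a constant,

$$f(u)=-\tfrac12(\beta_s-\beta)u^2+\tfrac14wu^4,\qquad|u|\le1. \tag{25}$$

When a jam occupies a fraction $z$ of the lattice, $Q\simeq zN$ and the drift has the constant value $\beta_h-\beta$. Then

$$f=f(1)-(\beta_h-\beta)\,z/\alpha. \tag{26}$$

Equations (25) and (26) describe the middle and the arms of the "boomerang" seen in [3,4].

For $w>0$, the barrier in (25) gives the peak-to-saddle ratio in the *ld/ld* phase. It also gives the Kramers flip time $\tau$:

$$\ln\frac{P_{\rm peak}}{P_{\rm saddle}}\simeq\ln\tau\simeq N\,\frac{(\beta_s-\beta)^2}{4w}. \tag{27}$$

Both grow exponentially with $N$, but the exponent is at most $Nw/4$.

For $w<0$, equating (26) at $z=1$ with $f(0)$ locates the single transition at $\beta_*$, where

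$$\beta_h-\beta_*\simeq\tfrac14\alpha|w|. \tag{28}$$

At this point the system switches between the two phases on a time scale given by $\ln\tau\simeq N|w|/4$.

## 5 Conclusions

At small entry rate, the passing rate decides how the bridge model loses its symmetry. Between the tricritical lines $q\simeq1-\alpha$ and $q\simeq2$ there are two transitions, of which the second is continuous. Outside them there is one discontinuous transition.

The first line has a simple origin. When two particles pass on the first bond, the positive one blocks the entrance for an extra time $c$. The entrance then stays closed while it moves away, which spares its successor a delay of order $\alpha$. The two effects cancel at $c\simeq\alpha$.

The value $q=1$ is therefore almost tricritical. Its *ld/ld* phase has width $\alpha^5/8$, compared with the mean-field value $\alpha^4/2$. The exponential law (27) appears only for $N\gg32/\alpha^5$, so smaller systems are a poor guide to the order of the transition.

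Equation (21) can be compared with published simulations at $q=1$. For $\alpha=0.125$, $0.25$ and $0.375$, Ref. [3] reports transitions at $\beta=0.11(2)$, $0.186(2)$ and $0.234(2)$. We obtain $0.109$, $0.188$ and $0.234$. This tests $\beta_s$ but not $w$, which lies below the resolution of those data.

The loss of the *ld/ld* phase on lowering $q$ agrees in direction with [5]. The transition without coexistence proposed in [4] does occur, but it joins the symmetric phase directly to *hd/ld*. At small $\alpha$, two successive discontinuous transitions are possible only very near the tricritical lines, where higher terms in (25) matter. We have not analysed those neighbourhoods, and the point $\alpha=q=1$ remains undecided.
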